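# A Short Proof of the Algebraic Criterion for Global Identifiability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A parameter of an ODE model is globally identifiable if generic input-output data determine its value. Hong, Ovchinnikov, Pogudin, and Yap proved that this analytic property can be read off from the generic fiber of an explicit projection of algebraic varieties. We give a short proof of their theorem in full generality, using elementary field theory, the Hilbert basis theorem, and one commutator identity. We then give short proofs of their probabilistic criterion, with a smaller degree bound, and of the correctness of their randomized algorithm.

## 1. Introduction

Before fitting a differential model to measurements, one wants to know whether even perfect measurements would determine its parameters. For rational ODE models, Hong, Ovchinnikov, Pogudin, and Yap [6] answered this question with an algebraic criterion [6, Theorem 3.16]. From it they derived a probabilistic criterion [6, Theorem 4.2] and an algorithm with a guaranteed probability of success [6, Theorem 5.5].

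The difficult step is to show that a parameter is identifiable exactly when it lies in the field generated by the input, the outputs, and their derivatives. The closest earlier work is as follows.

- *The original proof.* This step is [6, Proposition 3.4]. Its proof passes through a second definition of identifiability and extends differential isomorphisms. For the local version, it also uses the model theory of differential closures and a Nullstellensatz for countably generated algebras. Characteristic sets then lead to the criterion. Ten lemmas are used in all, one of which was repaired in the erratum [7].
- *Extensions.* The equivalence was extended to functions of the parameters in [9, Proposition 3.1], and it underlies [2, 3]. These papers invoke [6] for it, and we know of no independent proof. A probability bound for general field membership tests is given in [3].
- *Separation of inputs.* Wang and Sontag [12] showed, for input-affine systems, that inputs can be split off from observable functions. Demin, Pogudin, and Rackauckas [2, Section 4.1] proved this for the differential fields of arbitrary rational models. Our Lemma 3.2 is a statement of the same kind for ideals.

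Our main contribution is a proof of the algebraic criterion (Theorem 3.5) that needs only this one lemma. For sufficiency, we use the same Noetherian ring as [7], but a standard commutator identity from the calculus of variations replaces the minimal-counterexample argument. For necessity, we choose parameter values and Taylor coefficients of the input that are algebraically independent, and apply ordinary field embeddings to these numbers. The embeddings need not respect any derivation, so no differential field has to be constructed. Realizing abstract elements as Taylor coefficients goes back to Seidenberg [11], and conjugation by field automorphisms is used for a related purpose in [9]. The truncation step keeps the idea of [6, Lemma 3.18].

For the probabilistic criterion (Theorem 4.1), integrality and Nakayama's lemma replace the topological arguments, Bertini's theorem, and the degree bounds for triangular sets used in [6]. For $r$ parameters and a variety of degree $D$, the bound improves from $(2+r)D$ to $2D-2$.

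Section 2 recalls the definitions. Section 3 contains the entire proof of the algebraic criterion. Sections 4 and 5 treat the probabilistic criterion and the algorithm. No result of [6] or [7] is assumed.

## 2. Identifiability Problem

An *algebraic differential model* is a system

$$
\Sigma:\qquad \boldsymbol x'=\boldsymbol f(\boldsymbol x,\boldsymbol\mu,u),\qquad \boldsymbol y=\boldsymbol g(\boldsymbol x,\boldsymbol\mu,u),\qquad \boldsymbol x(0)=\boldsymbol x^*
$$

with $n\ge1$ states, $m\ge1$ outputs, an input $u$, and right-hand sides rational over $\mathbb C$. Write $f_i=F_i/Q$ and $g_i=G_i/Q$, where $Q$ is the least common denominator. The *parameters* are the $s$ entries of $\boldsymbol\theta=(\boldsymbol\mu,\boldsymbol x^*)$. In algebraic formulas, $\boldsymbol\theta$ stands for the indeterminates $(\boldsymbol\mu,\boldsymbol x)$.

**Notation 2.1.**

(a) $\mathcal O$ is the ring of germs of holomorphic functions at $t=0$. It is an integral domain.

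(b) $\Omega$ is the set of $(\hat{\boldsymbol\theta},\hat u)\in\mathbb C^s\times\mathcal O$ with $Q(\hat{\boldsymbol\theta},\hat u(0))\ne0$. For such a pair, $\Sigma$ has a unique solution in $\mathcal O$, whose output is denoted by $Y(\hat{\boldsymbol\theta},\hat u)$.

(c) An *open box* is a set $\Theta\times U$, where

$$
\Theta=\{\hat{\boldsymbol\theta}\mid P_1(\hat{\boldsymbol\theta})\neq0\},\qquad U=\{\hat u\mid P_2(\hat u(0),\hat u'(0),\ldots)\ne0\}
$$

for nonzero polynomials $P_1\in\mathbb C[\boldsymbol\theta]$ and $P_2\in\mathbb C[u,u',\ldots]$.

(d) For $\theta\in\boldsymbol\theta$, the set $S_\theta(\hat{\boldsymbol\theta},\hat u)$ consists of the $\theta$-coordinates of all $\tilde{\boldsymbol\theta}$ such that $(\tilde{\boldsymbol\theta},\hat u)\in\Omega$ and $Y(\tilde{\boldsymbol\theta},\hat u)=Y(\hat{\boldsymbol\theta},\hat u)$.

**Definition 2.2** ([6, Definition 2.5]). The parameter $\theta$ is *globally* (resp., *locally*) *identifiable* if there is an open box such that $S_\theta$ has one element (resp., is finite) at every point of $\Omega$ in that box.

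## 3. Algebraic Criteria

### 3.1. Algebraic Preparation

Let $u,u',u'',\ldots$ be indeterminates, and put

$$
K=\mathbb C(u,u',\ldots),\qquad \mathcal T=\mathbb C[\boldsymbol\theta,u,u',\ldots][1/Q].
$$

On $K(\boldsymbol\theta)$, consider the derivations

$$
\partial_j=\frac{\partial}{\partial u^{(j)}},\qquad L=\sum_{i=1}^n f_i\frac{\partial}{\partial x_i}+\sum_{j\ge0}u^{(j+1)}\partial_j .
$$

They preserve $\mathcal T$ and $K$. The *input-output field* is

$$
\mathcal E=K(L^jg_i\mid 1\le i\le m,\ j\ge0).
$$

For $(\hat{\boldsymbol\theta},\hat u)\in\Omega$, substitution of the corresponding solution is a homomorphism $\operatorname{ev}\colon\mathcal T\to\mathcal O$. By the chain rule,

$$
\operatorname{ev}(Lb)=\operatorname{ev}(b)',\qquad\text{and so}\qquad \operatorname{ev}(L^jg_i)=Y_i(\hat{\boldsymbol\theta},\hat u)^{(j)}. \tag{3.1}
$$

### 3.2. Algebraic Criterion: Non-constructive Version

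**Proposition 3.1.** *A parameter $\theta$ is globally (resp., locally) identifiable if and only if it belongs to $\mathcal E$ (resp., is algebraic over $\mathcal E$).*

**Lemma 3.2.** *If an ideal $I\subset K[\boldsymbol\theta,1/Q]$ is stable under $L$, then it is stable under every $\partial_j$. If moreover $I\neq0$, then $I$ contains a nonzero element of $\mathbb C[\boldsymbol\theta]$.*

*Proof.* The ideal has finitely many generators. For all large $j$, the derivation $\partial_j$ kills them, so $\partial_jI\subset I$. Since $\boldsymbol f$ does not involve $u',u'',\ldots$, evaluation on the variables shows that

$$
\partial_j=\partial_{j+1}L-L\,\partial_{j+1}\qquad(j\ge0).
$$

Descending induction gives $\partial_jI\subset I$ for all $j$. For the last claim, take a nonzero polynomial in $I$ and, as long as some $u^{(j)}$ occurs in it, apply $\partial_j$. ∎

*Proof of Proposition 3.1.* Let $d=[\mathcal E(\theta):\mathcal E]$, which may be $\infty$. It suffices to prove two claims.

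**Claim 1.** *If $d<\infty$, then $|S_\theta|\le d$ at all points of $\Omega$ in some open box.*

Clear denominators in the minimal polynomial of $\theta$ to get

$$
b_d\theta^d+\dots+b_0=0,\qquad b_d\ne0,
$$

where each $b_r$ is a polynomial in the $u^{(j)}$ and the $L^jg_i$. By Lemma 3.2, the ideal $(b_d,Lb_d,L^2b_d,\ldots)$ of $K[\boldsymbol\theta,1/Q]$ contains a nonzero $P_1\in\mathbb C[\boldsymbol\theta]$. Hence, for some nonzero $P_2\in\mathbb C[u,u',\ldots]$,

$$
P_1P_2\in\sum_j\mathcal T\cdot L^jb_d .
$$

Let $(\hat{\boldsymbol\theta},\hat u)\in\Omega$ lie in the box defined by $P_1$ and $P_2$. Then $\operatorname{ev}(P_1P_2)\ne0$, so $\operatorname{ev}(b_d)\ne0$ by (3.1).

Also by (3.1), the germs $\operatorname{ev}(b_r)$ depend only on the input and the output. Thus, for all solutions with input $\hat u$ and output $Y(\hat{\boldsymbol\theta},\hat u)$, the germ $\operatorname{ev}(\theta)$ is a root of the same polynomial of degree $d$ over the domain $\mathcal O$. There are at most $d$ such germs, and $S_\theta(\hat{\boldsymbol\theta},\hat u)$ consists of their values at $0$.

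**Claim 2.** *Every open box contains a point of $\Omega$ at which $|S_\theta|\ge d$.*

Let the box be defined by $P_1,P_2$. Let $k\subset\mathbb C$ be a countable field containing the coefficients of $P_1,P_2,Q$ and of all $F_i,G_i$. Put

$$
\mathcal E_k=k(u^{(j)},L^jg_i\mid i,j)\ \subset\ \mathcal F_k=k(\boldsymbol\theta,u,u',\ldots).
$$

The unit disc is uncountable, so it contains numbers $\hat\theta_1,\ldots,\hat\theta_s,c_0,c_1,\ldots$ that are algebraically independent over $k$. The series $\hat u=\sum c_jt^j/j!$ converges, and $(\hat{\boldsymbol\theta},\hat u)$ lies in $\Omega$ and in the box. Substituting $\hat{\boldsymbol\theta}$ for $\boldsymbol\theta$ and $c_j$ for $u^{(j)}$ defines an embedding $\iota\colon\mathcal F_k\to\mathbb C$.

Since $\mathcal E_k\subset\mathcal E$, the degree of $\theta$ over $\mathcal E_k$ is at least $d$. So $\iota|_{\mathcal E_k}$ has at least $d$ extensions to $\mathcal E_k(\theta)$, with distinct values at $\theta$. Each extends to an embedding $\sigma\colon\mathcal F_k\to\mathbb C$, because $\mathcal F_k$ is countable and $\mathbb C$ is uncountable and algebraically closed.

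Put $\tilde{\boldsymbol\theta}=\sigma(\boldsymbol\theta)$. As $\sigma$ fixes $k$ and sends $u^{(j)}$ to $c_j$, we have $Q(\tilde{\boldsymbol\theta},c_0)=\sigma(Q)\ne0$. By (3.1),

$$
Y_i(\tilde{\boldsymbol\theta},\hat u)^{(j)}(0)=\sigma(L^jg_i)=\iota(L^jg_i)=Y_i(\hat{\boldsymbol\theta},\hat u)^{(j)}(0)
$$

for all $i,j$. The outputs therefore coincide, and $\sigma(\theta)\in S_\theta(\hat{\boldsymbol\theta},\hat u)$. ∎

**Remark 3.3** (not used below). In [6, Proposition 3.4(b)], $S_\theta$ is replaced by a set $S'_\theta(\hat{\boldsymbol\theta})$. It is formed from those $\tilde{\boldsymbol\theta}$ with $Q(\tilde{\boldsymbol\theta},u)\not\equiv0$ that give the same output as $\hat{\boldsymbol\theta}$ for *every* input admissible for both. Both claims carry over.

For Claim 1, shrink $\Theta$ so that $Q(\hat{\boldsymbol\theta},u)\not\equiv0$ on it. Any finite subset of $S'_\theta(\hat{\boldsymbol\theta})$ then lies in a single $S_\theta(\hat{\boldsymbol\theta},\hat u)$ with $\hat u\in U$.

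For Claim 2, apply Lemma 3.2, over $k$, to two copies of $\Sigma$ with a common input. The differences between the two copies of each $L^jg_i$ generate a stable ideal that vanishes at $(\hat{\boldsymbol\theta},\tilde{\boldsymbol\theta},c_0,c_1,\ldots)$. So all their iterated partial derivatives in $u,u',\ldots$ vanish there. Hence, at $(\hat{\boldsymbol\theta},\tilde{\boldsymbol\theta})$, the differences vanish identically in $u,u',\ldots$.

### 3.3. Algebraic Criterion: Constructive Version

**Notation 3.4.** Let $\boldsymbol h\in\mathbb Z_{\ge0}^m$. Derivatives here are formal, with $\boldsymbol\mu'=0$.

(a) $\mathcal S_{\boldsymbol h}$ is the smallest set that contains $(Qy_i-G_i)^{(j)}$ for $0\le j<h_i$, and contains $(Qx_i'-F_i)^{(j-1)}$ whenever $x_i^{(j)}$, $j\ge1$, occurs in one of its elements. It is finite, as no order exceeds $\max\boldsymbol h$.

(b) $\boldsymbol y_{\boldsymbol h}=(y_i^{(j)}\mid j<h_i)$. The tuple $u_{\boldsymbol h}$ lists $u,u',\ldots$ up to the highest order occurring in $\mathcal S_{\boldsymbol h}$; it is written $u_{\mathrm{in}(\boldsymbol h)}$ in [6].

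(c) $\mathcal R_{\boldsymbol h}$ is the polynomial ring in $\boldsymbol\theta$, $u_{\boldsymbol h}$, and the other variables of $\mathcal S_{\boldsymbol h}$. The variety $Z_{\boldsymbol h}$ is the zero set of $\mathcal J_{\boldsymbol h}=(\mathcal S_{\boldsymbol h}):Q^\infty\subset\mathcal R_{\boldsymbol h}$, where $\mathcal J_{\boldsymbol 0}=0$.

(d) $\boldsymbol 1_i$ is the $i$-th unit vector, and $\boldsymbol 1=(1,\ldots,1)$.

**Theorem 3.5** ([6, Theorem 3.16]). *Suppose that*

*(a) the projection of $Z_{\boldsymbol h}$ to the $(\boldsymbol y_{\boldsymbol h},u_{\boldsymbol h})$-coordinates is dominant, and*

*(b) for every $i$, the corresponding projection of $Z_{\boldsymbol h+\boldsymbol 1_i}$ is not dominant.*

*Let $\varnothing\ne\boldsymbol\theta^\#\subset\boldsymbol\theta$ and $\boldsymbol h'-\boldsymbol h\in\mathbb Z^m_{>0}$. Let $Z$ be the Zariski closure of the projection of $Z_{\boldsymbol h'}$ to the $(\boldsymbol\theta^\#,\boldsymbol y_{\boldsymbol h'},u_{\boldsymbol h'})$-coordinates, and let $\pi$ be the projection of $Z$ to the $(\boldsymbol y_{\boldsymbol h'},u_{\boldsymbol h'})$-coordinates.*

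*Then all parameters in $\boldsymbol\theta^\#$ are globally (resp., locally) identifiable if and only if the generic fiber of $\pi$ is one point (resp., is finite).*

*Proof.* **Step 1: the function field of $Z_{\boldsymbol h}$, for arbitrary $\boldsymbol h$.** List the variables of $\mathcal R_{\boldsymbol h}$ other than $\boldsymbol\theta,u_{\boldsymbol h}$, taking first the state derivatives and then the output derivatives, each by increasing order. The set $\mathcal S_{\boldsymbol h}$ has exactly one element for each listed variable $v$, and it has the form

$$
Qv-(\text{a polynomial in }\boldsymbol\theta,\ u_{\boldsymbol h},\text{ and earlier variables}).
$$

Once $Q$ is inverted, these equations simply eliminate the listed variables. Their solution is

$$
x_i^{(j)}=L^jx_i,\qquad y_i^{(j)}=L^jg_i, \tag{3.2}
$$

because this substitution kills $Qx_i'-F_i$ and $Qy_i-G_i$ and turns formal differentiation into $L$. Thus $\mathcal J_{\boldsymbol h}$ is the kernel of (3.2), and $Z_{\boldsymbol h}$ is irreducible with function field $\mathbb C(\boldsymbol\theta,u_{\boldsymbol h})$. From now on, we use (3.2) to regard functions on $Z_{\boldsymbol h}$ as elements of $K(\boldsymbol\theta)$.

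The $u^{(j)}$ outside $u_{\boldsymbol h}$ are independent indeterminates over $\mathbb C(\boldsymbol\theta,u_{\boldsymbol h})$. Therefore:

$(*)$ *Adjoining them to two nested subfields of $\mathbb C(\boldsymbol\theta,u_{\boldsymbol h})$ changes neither the degree nor the transcendence degree of the extension.*

In particular, (a) says that $\boldsymbol y_{\boldsymbol h}$ is algebraically independent over $K$. Then (b) says that each $y_i^{(h_i)}$ is algebraic over $K(\boldsymbol y_{\boldsymbol h})$.

**Step 2: $K(\boldsymbol y_{\boldsymbol h'})=\mathcal E$.** Put $E=K(\boldsymbol y_{\boldsymbol h+\boldsymbol 1})$, and note that $L$ maps $K(\boldsymbol y_{\boldsymbol h})$ into $E$. Let $M$ be the minimal polynomial of $\eta=y_i^{(h_i)}$ over $K(\boldsymbol y_{\boldsymbol h})$. Applying $L$ to $M(\eta)=0$ gives $M'(\eta)L\eta\in E$. Since $M'(\eta)\neq0$, we get $L\eta\in E$. So $E$ is $L$-stable and contains every $g_i$. Hence $\mathcal E\subset E\subset K(\boldsymbol y_{\boldsymbol h'})\subset\mathcal E$.

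**Step 3: counting the fiber.** For a dominant morphism of irreducible complex varieties, the generic fiber is finite exactly when the extension of function fields is finite, and its size is then the degree [4, Proposition 7.16]. For $\pi\colon Z\to\overline{\pi(Z)}$, by $(*)$ and Step 2, the degree is

$$
[\mathbb C(\boldsymbol\theta^\#,\boldsymbol y_{\boldsymbol h'},u_{\boldsymbol h'}):\mathbb C(\boldsymbol y_{\boldsymbol h'},u_{\boldsymbol h'})]=[\mathcal E(\boldsymbol\theta^\#):\mathcal E].
$$

Proposition 3.1 finishes the proof. ∎

**Remark 3.6.** A suitable $\boldsymbol h$ always exists. Condition (a) holds for $\boldsymbol h=\boldsymbol 0$, and it forces $\sum h_i\le\operatorname{trdeg}_KK(\boldsymbol\theta)=s$. Any maximal $\boldsymbol h$ satisfying (a) also satisfies (b).

## 4. Probabilistic Criterion

We now replace the generic fiber by one particular fiber. Keep the setting of Theorem 3.5, and put

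$$
X=Z_{\boldsymbol h'},\qquad D=\deg X,\qquad \Pi=\prod_{S\in\mathcal S_{\boldsymbol h'}}\deg S .
$$

Let $V$ and $V_\#$ be the ambient affine spaces of $X$ and $Z$. We write $I(a)$ for the ideal of a point $a$.

**Theorem 4.1** (cf. [6, Theorem 4.2]). *Let the parameters in $\boldsymbol\theta^\#$ be locally identifiable. There is $P\in\mathbb C[V_\#]$, not identically zero on $Z$ and of degree at most $2D-2$, such that the following are equivalent for every $a\in Z$ with $P(a)\ne0$:*

*(a) all parameters in $\boldsymbol\theta^\#$ are globally identifiable;*

*(b) $\big(\mathcal J_{\boldsymbol h'}+I(\pi(a))\,\mathbb C[V]\big)\cap\mathbb C[V_\#]=I(a)$;*

*(c) the zero set of the left-hand side of (b) is $\{a\}$.*

We use two standard facts about degrees [5, Theorem 1 and Lemma 2].

- By Bézout's inequality, an irreducible component of a zero set has degree at most the product of the degrees of the equations. In particular, $D\le\Pi$.
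- Taking the closure of a linear image does not increase the degree. Consequently, if a linear form on an irreducible variety is algebraic over some algebraically independent coordinates, then the irreducible relation between them has degree at most that of the variety.

Let $A\subset B\subset C$ be the coordinate rings of $\overline{\pi(Z)}$, $Z$, and $X$. By local identifiability and the proof of Theorem 3.5, $\mathcal E(\boldsymbol\theta^\#)$ is algebraic over $K(\boldsymbol y_{\boldsymbol h})$. By $(*)$, the tuple $\boldsymbol\tau=(\boldsymbol y_{\boldsymbol h},u_{\boldsymbol h'})$ of elements of $A$ is then a transcendence basis of $B$.

The next lemma controls points at infinity through leading coefficients, a device also used in [8]. Its polynomial $e$ is needed only in Section 5.

**Lemma 4.2.** *There are nonzero $c,e\in\mathbb C[\boldsymbol\tau]$, with $\deg c<D$ and $\deg e<\Pi$, such that*

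*(i) $B[1/c]$ is integral over $\mathbb C[\boldsymbol\tau,1/c]$;*

*(ii) every $a\in Z$ with $c(a)\ne0$ lifts to a point of $X$. If also $e(a)\ne0$, the lift can be chosen with $Q\ne0$.*

*Proof.* Complete $\boldsymbol\tau$ to a transcendence basis of $C$ by a tuple $\boldsymbol w\subset\boldsymbol\theta$, and put $R=\mathbb C[\boldsymbol\tau,\boldsymbol w]$. For a linear form $\lambda$ on $V$, let $c_\lambda\in R$ be the leading coefficient of its irreducible relation over $R$. Then $\deg c_\lambda<D$.

By Gauss's lemma, a prime $q\in R$ does not divide $c_\lambda$ exactly when $\lambda$ is integral over $R_{(q)}$. These $\lambda$ therefore form a vector subspace. It is proper for each of the finitely many primes that divide $c_v$ for some coordinate $v$. Choose $\lambda$ outside these finitely many subspaces, and put $c^*=c_\lambda$. Every $c_v$ is a unit of $R[1/c^*]$, so $C[1/c^*]$ is integral over $R[1/c^*]$.

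Next, consider the equations $\mathcal S_{\boldsymbol h}=0$, $zQ=1$ in the variables of $\mathcal R_{\boldsymbol h}$, $u_{\boldsymbol h'}$, and $z$. They define a variety with coordinate ring $\mathbb C[\boldsymbol\theta,u_{\boldsymbol h'},1/Q]$. Its degree is at most $\Pi$, because $(Qy_1-G_1)^{(h_1)}\in\mathcal S_{\boldsymbol h'}\setminus\mathcal S_{\boldsymbol h}$ has degree at least $\deg Q+1$. So the irreducible relation of $z=1/Q$ over $R$ has a leading coefficient $e^*$ of degree less than $\Pi$. Clearing denominators in this relation shows that $e^*\in QC$.

Choose a value $\boldsymbol w_0$ for which $c=c^*(\boldsymbol\tau,\boldsymbol w_0)$ and $e=e^*(\boldsymbol\tau,\boldsymbol w_0)$ are nonzero. Since $\boldsymbol w$ is algebraically independent over $B$, we may substitute $\boldsymbol w_0$ into the integral equations of the elements of $B$. This proves (i).

If $c(a)\ne0$, then $(a,\boldsymbol w_0)$ defines a homomorphism $B[\boldsymbol w,1/c^*]\to\mathbb C$. By lying over [1, Theorem 5.10], it extends to the integral extension $C[1/c^*]$, which gives a lift of $a$. At this lift $e^*$ equals $e(a)$, so (ii) follows from $e^*\in QC$. ∎

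*Proof of Theorem 4.1.* Choose a linear form $\lambda$ on $V_\#$ that generates $\operatorname{Frac}B$ over $\mathbb C(\boldsymbol\tau)$. If (a) holds, then $\operatorname{Frac}B=\operatorname{Frac}A$ by Theorem 3.5, and we take $\lambda$ in the coordinates $(\boldsymbol y_{\boldsymbol h'},u_{\boldsymbol h'})$. Let $M(\boldsymbol\tau,T)$ be its irreducible relation, and put

$$
\delta=\frac{\partial M}{\partial T}(\boldsymbol\tau,\lambda),\qquad P=c\,\delta .
$$

Then $P\ne0$ in $B$, and $\deg P\le2D-2$.

For $b\in B$, form the classical interpolation polynomial

$$
\sum_\sigma\sigma(b)\,\frac{M(\boldsymbol\tau,T)}{T-\sigma(\lambda)},
$$

where $\sigma$ runs over the $\mathbb C(\boldsymbol\tau)$-embeddings of $\operatorname{Frac}B$ into an algebraic closure. Its coefficients lie in $\mathbb C(\boldsymbol\tau)$ and are integral over $\mathbb C[\boldsymbol\tau,1/c]$, so they lie in that ring. Its value at $T=\lambda$ is $b\delta$. Hence

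$$
B[1/P]=\mathbb C[\boldsymbol\tau,\lambda,1/P]. \tag{4.1}
$$

Let $P(a)\ne0$, and let $\mathfrak m\subset A$ be the ideal of $\pi(a)$. The left-hand side of (b) is the preimage in $\mathbb C[V_\#]$ of the ideal $\mathfrak mC\cap B\supset\mathfrak mB$. Since $c\in A$, Lemma 4.2(ii) lifts every point of the fiber $\pi^{-1}(\pi(a))$ to $X$. So the zero set of $\mathfrak mC\cap B$ is this entire fiber.

(a)⇒(b). Here $\lambda,P\in A$, so (4.1) gives $B[1/P]=A[1/P]$. As $P\notin\mathfrak m$, we get $B/\mathfrak mB=\mathbb C$. Thus $\mathfrak mC\cap B$ contains a maximal ideal and vanishes at $a$, so it is the ideal of $a$.

(b)⇒(c) is immediate.

(c)⇒(a). The fiber is $\{a\}$, so every element not vanishing at $a$ is a unit of $B/\mathfrak mB$. Write

$$
M(\boldsymbol\tau(a),T)=(T-\lambda(a))N(T).
$$

Since $N(\lambda(a))=\delta(a)\ne0$, we have $\lambda=\lambda(a)$ in $B/\mathfrak mB$. By (4.1), $B/\mathfrak mB=\mathbb C$, that is, $B=A+\mathfrak mB$. Lemma 4.2(i) shows that $B_{\mathfrak m}$ is a finite $A_{\mathfrak m}$-module, so $B_{\mathfrak m}=A_{\mathfrak m}$ by Nakayama's lemma. Hence $\pi$ is birational onto its image, and Theorem 3.5 gives (a). ∎

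## 5. Algorithm

Let $d_0$ be the largest degree among $Q$ and the $F_i,G_i$. Let $\operatorname{Jac}_{\boldsymbol h}$ be the Jacobian matrix of $(L^jg_i\mid j<h_i)$ with respect to $\boldsymbol\theta$. To *sample up to $N$* means to give $\boldsymbol\theta$ and the required $u^{(j)}$ independent uniform integer values in $[1,N]$, conditioned on $Q\ne0$.

**Algorithm 1** ([6, Algorithm 1]).

**In:** $\Sigma$, a nonempty set $\boldsymbol\theta^\ell$ of locally identifiable parameters (so $d_0\ge1$), and $p\in(0,1)$.

**Out:** a subset of $\boldsymbol\theta^\ell$.

1. Sample up to $D_1=2d_0s(n+1)(1+2d_0s)/(1-p)$, and set $\boldsymbol h=\boldsymbol 0$. While some $\operatorname{Jac}_{\boldsymbol h+\boldsymbol 1_i}$ has independent rows at the sample, increment $h_i$. The indices $i$ are tried in any prescribed order.
2. Choose $\boldsymbol h'$ with $\boldsymbol h'-\boldsymbol h\in\mathbb Z^m_{>0}$. Put $H=\max\boldsymbol h'$, and define $\Pi$ as in Section 4.
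3. Sample $(\hat{\boldsymbol\theta},\hat u_{\boldsymbol h'})$ afresh up to $D_2=6|\boldsymbol\theta^\ell|\,\Pi\,(1+2d_0H)/(1-p)$. Compute $\hat{\boldsymbol y}_{\boldsymbol h'}$ from (3.2).
4. Return those $\theta\in\boldsymbol\theta^\ell$ for which the following system is inconsistent:

$$
\mathcal S_{\boldsymbol h'}=0,\quad \boldsymbol y_{\boldsymbol h'}=\hat{\boldsymbol y}_{\boldsymbol h'},\quad u_{\boldsymbol h'}=\hat u_{\boldsymbol h'},\quad Q\ne0,\quad\theta\ne\hat\theta .
$$

**Remark 5.1.** In [6], the rank test keeps the states and their derivatives as extra unknowns. Their equations contribute an invertible triangular block, and eliminating it gives the test in Step 1. Also, [6] uses a particular rule for choosing $\boldsymbol h'$. The proof below applies to any rule.

**Theorem 5.2** ([6, Theorem 5.5]). *With probability at least $p$, Algorithm 1 returns exactly the globally identifiable parameters in $\boldsymbol\theta^\ell$.*

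*Proof.* Let $\mathcal T_r$ be the space of fractions $N/Q^r$ with $N$ a polynomial of degree at most $1+rd_0$. These spaces increase with $r$, the variables lie in $\mathcal T_0$, and $g_i\in\mathcal T_1$. By the quotient rule, $\partial/\partial\theta$ maps $\mathcal T_r$ into $\mathcal T_{r+1}$, and $L$ maps it into $\mathcal T_{r+2}$.

*The first sample.* Run Step 1 with ranks computed over $K(\boldsymbol\theta)$. By the Jacobian criterion for algebraic independence, the resulting $\boldsymbol h$ satisfies the hypotheses of Theorem 3.5. Take a nonzero maximal minor of $\operatorname{Jac}_{\boldsymbol h}$. It has size at most $s$ and entries in $\mathcal T_{2s}$, so it is a polynomial $N_1$ divided by a power of $Q$, where

$$
\deg(QN_1)\le s(1+2d_0s)+d_0\le\tfrac{1-p}{2}D_1-1 .
$$

If $N_1$ is nonzero at the sample, then every test passed in the exact run is passed at the sample. Failed tests still fail, since specialization cannot raise the rank. So Step 1 returns this $\boldsymbol h$.

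*The second sample.* Suppose that Step 1 has done so. For each $\theta\in\boldsymbol\theta^\ell$, take $P$ and $e$ from Section 4 with $\boldsymbol\theta^\#=\{\theta\}$. Each product $Pe$ has degree at most $3\Pi-3$ in coordinates that lie in $\mathcal T_{2H}$. The product of all of them is thus a polynomial $N_2\ne0$ divided by a power of $Q$, where

$$
\deg(QN_2)\le|\boldsymbol\theta^\ell|(3\Pi-3)(1+2d_0H)+d_0\le\tfrac{1-p}{2}D_2-1 .
$$

Suppose that $N_2$ is nonzero at the sample. Fix $\theta$, and let $a\in Z$ be the image of the sample. By Lemma 4.2(ii), every point of $\pi^{-1}(\pi(a))$ lifts to a point of $X$ with $Q\neq0$. So the system in Step 4 is inconsistent exactly when this fiber is $\{a\}$. As shown in the proof of Theorem 4.1, this is condition (c) of that theorem, and so it is equivalent to the global identifiability of $\theta$.

Finally, a nonzero polynomial of degree $r$ vanishes at a uniform point of a grid of side $N$ with probability at most $r/N$ [10]. Hence $QN_i$ vanishes with probability at most $\deg(QN_i)/\lfloor D_i\rfloor\le(1-p)/2$. Conditioning on $Q\ne0$ cannot increase this probability. The total probability of error is therefore at most $1-p$. ∎
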